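\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf The order of a moment sequence and its distance\\[2mm] to determinacy}
\\[6mm]
{\small
\textbf{Abstract:}
We determine how accurately an indeterminate moment sequence $(s_n)$ must be known in order to fix the order $\rho$ of its
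Nevanlinna matrix. For every such sequence, $1/\rho$ equals the distance, measured by $\limsup\ln|t_n-s_n|/(n\ln n)$, to the
moment sequences $(t_n)$ with infinite index of determinacy. For Stieltjes sequences we find the distance exactly in every
weighted $\limsup$-seminorm; for the moments $(3n)!$ the critical relative error is $8^{-n}$, with constant $1$.
If M.S.Liv\v{s}ic's lower bound for the order is positive, we show that every number between this bound and $1$ is the order
of a sequence with the same asymptotics. We also characterise the Stieltjes sequences whose asymptotics force indeterminacy of a tail.
}
\end{flushleft}

\section{Introduction}

Consider an indeterminate Hamburger moment sequence $s=(s_n)_{n=0}^\infty$. The four entire functions which describe its
solutions have a common order $\rho(s)\in[0,1]$, cf.\ \cite{BP}. This number measures the density of the spectrum of the
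associated Jacobi operator. The oldest result about it is the inequality
\begin{equation}\label{Liv}
	\rho(s)\geq\lambda(s):=\limsup_{n\to\infty}\frac{2n\ln n}{\ln s_{2n}}
\end{equation}
of M.S.Liv\v{s}ic \cite{Liv}. R.Pruckner, R.Romanov and H.Woracek showed in \cite{PRW} that it can be strict, and estimated
$\rho(s)$ in terms of the Hamiltonian of the associated canonical system. The problem of reading off the order from the
Hamiltonian has since been solved, see \cite{Rom,LRW} and the survey \cite{RW}.

The dependence of the order on the moments themselves is much less understood. The Hamiltonian is obtained from $s$ through
Hankel determinants, and so are the ingredients of the formula for $\rho(s)$ in \cite[Theorem~3.1]{BS14}. It is hard to tell
what a small change of the moments does to them. The same difficulty arises for the question whether $s$ is indeterminate at
all. Carleman's condition gives determinacy from the size of the moments, but no rate of growth gives indeterminacy,
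cf.\ \cite[\S1]{Sim}. Converses of Carleman's theorem have been obtained under additional hypotheses on a representing
measure, see \cite{Lin}, or on a continuation of the moments to complex indices, see \cite{PV}.

In this paper we determine how accurately the moments must be known in order to guarantee indeterminacy and to fix the order.
Since every indeterminate sequence becomes determinate when $s_0$ is suitably lowered, the question has to be asked about tails.
We call a moment sequence $t$ \emph{completely determinate} if all its tails $(t_{n+2k})_{n=0}^\infty$, $k\in\bb N_0$, are
determinate, and \emph{eventually indeterminate} otherwise. For measures with infinite support, complete determinacy means that
the index of determinacy of C.Berg and A.J.Dur\'an \cite{BD} is infinite. Our first main result, Theorem~\ref{A}, implies that
for every indeterminate sequence
\begin{equation}\label{order}
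	\frac 1{\rho(s)}=\inf\Big\{\limsup_{n\to\infty}\frac{\ln|t_n-s_n|}{n\ln n}:\ t\text{ completely determinate}\Big\},
\end{equation}
and there is a similar formula for the type, cf.\ Corollary~\ref{formula}. Within this distance from $s$ the order is
constant. As soon as the distance is exceeded, all orders in $[\rho(s),1]$ occur.

The second main result, Theorem~\ref{B}, concerns Stieltjes sequences and is exact on every scale. For arbitrary positive weights
$\eps_n$, the minimum of $\limsup|t_n-s_n|/\eps_n$ over all completely determinate Stieltjes sequences $t$ equals the supremum
of all $|c|$ such that a tail of $(s_n+c(-1)^n\eps_n)$ is a Stieltjes sequence. This number can be computed in concrete cases,
cf.\ Theorem~\ref{Gamma}. For example, every Stieltjes sequence with
\[
	\limsup_{n\to\infty}\,8^n\Big|\frac{t_n}{(3n)!}-1\Big|<1
\]
is eventually indeterminate of order $\frac 13$. Among the sequences for which this limit superior equals $1$ there are a
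completely determinate one and indeterminate ones of every order in $(\frac 13,\frac 12]$.

These results settle what the asymptotics of the moments say about the order. If $s$ is indeterminate and $\lambda(s)>0$, then
the orders of the sequences asymptotically equal to $s$ fill precisely the interval $[\lambda(s),1]$, cf.\ Theorem~\ref{D}.
So \eqref{Liv} is attained for each such asymptotic behaviour, and for each of them it also misses the order by every possible
amount. For Stieltjes sequences we characterise the asymptotics which force eventual indeterminacy, cf.\ Theorem~\ref{E}.

Several earlier works are related to ours. Changes of finitely many moments were analysed by A.Dyachenko \cite{Dya}.
A.Borichev and M.Sodin studied determinacy for discretised weights in \cite{BoS98}, and stability of an infinite index under
perturbations of the measure in \cite{BoS11}. L.Carleson \cite{Car} described the sizes of sequences which are always moments
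of a signed measure controlled by a given weight; the stability statements in Theorem~\ref{A}\,$(i)$ and Corollary~\ref{Krein} are in
the spirit of his theorem. The extremal role of alternating perturbations of Hankel matrices goes back to A.A.Markov,
cf.\ \cite[Ch.~XV]{Gan}. The main new step is the construction, for an arbitrary $s$, of completely determinate sequences at
the distance where these stability arguments stop working.

The rest of this introduction fixes notation and lists the classical facts we use. Section~2 contains the two main results and
their proofs. In Section~3 we apply them to sequences with prescribed asymptotics, and answer the question which concludes \cite{PRW}.

\subsection*{Moment sequences, Hankel forms, and reproducing kernels}

For a real sequence $s$ let $\LL_s$ be the linear functional on $\bb C[x]$ with $\LL_s(x^n)=s_n$, and let
$Ss:=(s_{n+1})_{n=0}^\infty$. For a polynomial $p$ we write $[p]_n$ for the coefficient of $x^n$, and
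$p^\#(z):=\overline{p(\overline z)}$. By the theorems of Hamburger and Stieltjes, $s$ is a \emph{moment sequence} of a positive
measure on $\bb R$ if and only if
\[
	\|p\|_s^2:=\LL_s(pp^\#)\geq 0,\quad p\in\bb C[x],
\]
and it is a \emph{Stieltjes sequence}, i.e.\ has a solution on $[0,\infty)$, if and only if $s$ and $Ss$ are moment sequences.
Measures with finite support are allowed. Both classes are convex cones and are closed under termwise limits. The word
``determinate'' always refers to measures on $\bb R$; for measures on $[0,\infty)$ we say ``S-determinate''. Set
\[
	K_s(z):=\sup\big\{|p(z)|^2:\|p\|_s\leq 1\big\},\qquad M_s(r):=\max_{|z|=r}K_s(z).
\]
If the support is infinite, $K_s(z)=\sum_n|P_n(z)|^2$ with the orthonormal polynomials $P_n$. Their zeros are real, so
$K_s(x+iy)$ is a nondecreasing function of $|y|$. General references for the following facts are \cite{Akh,Sch,Sim}.

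\begin{enumerate}[(F1)]
\item The sequence $s$ is indeterminate if and only if $K_s(z)<\infty$ for one, equivalently for all, nonreal $z$.
	If $s$ is determinate, its measure has mass $1/K_s(0)$ at $0$.
\item If $s$ is indeterminate, then $\ln M_s(r)={\rm O}(r)$. The order $\rho(s)$ and the type $\tp(s)$ of the Nevanlinna
	matrix are those of $M_s^{1/2}$, cf.\ \cite{BP}.
\item (M.Riesz) An indeterminate sequence has a solution $\nu$ such that $(1+x^2)^{-1}\nu$ is determinate, namely any
	N-extremal solution.
\item A Stieltjes sequence which has a solution on $[0,\infty)$ without mass at $0$ is determinate if and only if it is
	S-determinate, cf.\ \cite[Corollary~8.9]{Sch}.
\item An S-indeterminate sequence has a solution $\nu_F$, the \emph{Friedrichs solution}, with $\xi:=\min\supp\nu_F>0$. It is the
	only solution supported in $[\xi,\infty)$, and it minimises $\int x^{-1}d\nu$ among all solutions on $[0,\infty)$,
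	cf.\ \cite[\S\S3,4]{Sim}, \cite[\S3]{BS26}.
\end{enumerate}

\noindent
We write $X\lesssim Y$ if $X\leq CY$ with some constant $C$, and $X\asymp Y$ if also $Y\lesssim X$. The following consequence
of (F1) and (F2) is used without further mention: if $s$ is indeterminate and $\|\cdot\|_s\lesssim\|\cdot\|_t$, then $t$ is
indeterminate and $\rho(t)\leq\rho(s)$.

For indeterminate $s$, the function $\ln M_s$ is increasing and convex in $\ln r$ by the three circles theorem.
Hence, for fixed $k$ and $r\geq 2k$,
\begin{equation}\label{slow}
	0\leq\ln\frac{M_s(r)}{M_s(r-k)}\leq\log_2\Big(\frac r{r-k}\Big)\cdot\ln\frac{M_s(2r)}{M_s(r)}={\rm O}(1).
\end{equation}

\section{The distance to complete determinacy}

We first note that the order depends only on the tail of a sequence.

\begin{lemma}\label{shift}
	Let $s$ be indeterminate with solution $\nu$, let $R$ be a polynomial of degree $k\geq 0$, and let $s'$ be the moment sequence
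	of $|R|^2\nu$. Then $s'$ is indeterminate and
	\[
		|R(z)|^2K_{s'}(z)\leq K_s(z)\lesssim(1+|z|)^{2k}K_{s'}(z),\quad z\in\bb C.
	\]
	In particular $\rho(s')=\rho(s)$.
\end{lemma}
\begin{proof}
	The left inequality holds since $\|q\|_{s'}=\|Rq\|_s$, and it shows that $s'$ is indeterminate. Let $\|p\|_s\leq 1$ and write
	$p=Rq+p_0$ with $\deg p_0<k$. The coefficients of $p_0$ are fixed linear combinations of values of $p$ and its derivatives
	at the zeros of $R$, so they are bounded independently of $p$. Thus $\|q\|_{s'}=\|p-p_0\|_s\lesssim 1$ and
	$|p(z)|\lesssim(1+|z|)^k(K_{s'}(z)^{1/2}+1)$. Finally, $K_{s'}\geq 1/s'_0$.
\end{proof}

\noindent
Therefore we may define the order of an eventually indeterminate sequence $s$ as $\rho(s):=\rho(S^{2k}s)$ for all large $k$.

\subsection{A formula for $\rho(s)$}

\begin{definition}\label{tol}
	For an indeterminate sequence $s$ and a sequence $\eps$ of positive numbers set
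	\[
		\tau_n(s):=\sup_{r\geq 1}\frac{r^n}{M_s(r)},\qquad T_\eps(r):=\sup_{n\geq 0}\frac{r^n}{\eps_n}.
	\]
	We call $\tau_n=\tau_n(s)$ the \emph{tolerances} of $s$.
\end{definition}

\noindent
The tolerances are finite because $M_s(r)\geq r^{2n}/s_{2n}$. Cauchy's estimate gives
\begin{equation}\label{cauchy}
	\big|[pp^\#]_n\big|\leq\frac{\|p\|_s^2}{\tau_n},\quad p\in\bb C[x].
\end{equation}

\begin{theorem}\label{A}
	Let $s$ be an indeterminate moment sequence.
	\begin{enumerate}[$(i)$]
	\item Stability: Every moment sequence $t$ with $\sum_n|t_n-s_n|/\tau_n<\infty$ is eventually indeterminate, and
		$\rho(t)=\rho(s)$. If $t$ is indeterminate, then $\|\cdot\|_t\asymp\|\cdot\|_s$.
	\item Instability: Let $\eps_n>0$, and assume that $\limsup_{r\to\infty}r^{-k}M_s(r)/T_\eps(r)=\infty$ for every $k$.
		Then there is a completely determinate moment sequence $t$ with
		\begin{equation}\label{box}
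			|t_n-s_n|\leq\eps_n\ \text{ for all $n$},\qquad t_n-s_n={\rm o}(\eps_n).
		\end{equation}
		For every $\gamma\in[\rho(s),1]$ there is also an indeterminate sequence $t$ of order $\gamma$ which satisfies \eqref{box}.
	\end{enumerate}
\end{theorem}

\noindent
The proof is given in \S2.2. We first compare the two hypotheses and deduce \eqref{order}.

\begin{remark}[Sharpness]\label{sharp}
	Item $(i)$ applies if $t_n-s_n={\rm O}(\tau_n/n^2)$. Item $(ii)$ applies if $\tau_{n+k}={\rm O}(\eps_n)$ for every $k$, since then
	$T_\eps(r)\lesssim r^{-k}M_s(r)$ for every $k$. Thus the tolerances are the critical errors, up to a factor $n^2$ and shifts of
	the index. No regularity of $s$ is required.
\end{remark}

\begin{corollary}\label{formula}
	Formula \eqref{order} holds for every indeterminate sequence $s$. If $\rho:=\rho(s)>0$, then also
	\[
		\frac 1{2e\rho\tp(s)}=\inf\Big\{\limsup_{n\to\infty}\frac{|t_n-s_n|^{\rho/n}}n:\ t\text{ completely determinate}\Big\}.
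	\]
	Both formulae are equalities in $[0,\infty]$.
\end{corollary}
\begin{proof}[Deduction of Corollary~\ref{formula} from Theorem~\ref{A}]
	Let $\gamma,a>0$, and set $A:=\limsup r^{-\gamma}\ln M_s(r)$ and $\eps_n:=\sup_{r\geq 1}r^ne^{-ar^\gamma}$. For large $n$ we have
	$\eps_n=(n/(e\gamma a))^{n/\gamma}$. If $a<A$, then $(ii)$ applies because $T_\eps(r)\leq e^{ar^\gamma}$. If $a>a'>A$, then
	$\tau_n\gtrsim(n/(e\gamma a'))^{n/\gamma}$. Hence $\sum\eps_n/\tau_n<\infty$, and by $(i)$ no completely determinate $t$ satisfies
	$t_n-s_n={\rm O}(\eps_n)$. Together,
	\[
		\inf_t\limsup_{n\to\infty}\frac{|t_n-s_n|^{\gamma/n}}n=\frac 1{e\gamma A}.
	\]
	For $\gamma=\rho$ we have $A=2\tp(s)$, which gives the formula for the type. For $\gamma<\rho$ we have $A=\infty$, so some $t$
	satisfies $|t_n-s_n|\leq n^{n/\gamma}$ for all large $n$. For $\gamma>\rho$ we have $A=0$, so no $t$ does. This gives \eqref{order}.
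\end{proof}

\subsection{Proof of Theorem~\ref{A}}

\begin{proof}[Proof of Theorem~\ref{A}; item $(i)$]
	Choose $k$ with $\sum_{n\geq 2k}|t_n-s_n|/\tau_n\leq\frac 12$. By \eqref{cauchy},
	\[
		\big|\,\|x^kq\|_t^2-\|x^kq\|_s^2\big|\leq{\textstyle\frac 12}\|x^kq\|_s^2,\quad q\in\bb C[x].
	\]
	So $S^{2k}t$ and $S^{2k}s$ induce equivalent norms, and the first assertion follows. Now write $p=p_0+x^kq$ with $\deg p_0<k$.
	For any indeterminate sequence $u$ the coefficient functionals are bounded, whence
	$\|p\|_u\asymp\sum_{j<k}|[p]_j|+\|x^kq\|_u$. Using this for $u=s$ and $u=t$ we get the second assertion.
\end{proof}

\noindent
The construction for $(ii)$ is based on the next lemma. We multiply a solution by a polynomial whose zeros lie where the kernel is
largest, exchange the result for an N-extremal measure with the same moments, and divide again.

\begin{lemma}\label{step}
	Let $u$ be indeterminate and $k\in\bb N$. There exists $C>0$ such that for every $r\geq 2k$ there is a moment sequence $u'$ for which
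	$S^{2k-2}u'$ is determinate and
	\[
		|u'_n-u_n|\leq C\frac{r^{n+4k}}{M_u(r)},\quad n\in\bb N_0.
	\]
\end{lemma}
\begin{proof}
	Implied constants in this proof do not depend on $r$ and $n$. Choose $z_0$ with $|z_0|=r-k$, $\IM z_0\geq 0$ and
	$K_u(z_0)=M_u(r-k)$. Set $z_j:=z_0+ij$ and
	\[
		R(x):=\prod_{j=1}^k(x-z_j)(x-\overline{z_j}).
	\]
	The zeros of $R$ are at distance at least $1$ from each other and from $\bb R$. Each zero $\zeta$ satisfies $|\zeta|\leq r$,
	$|R'(\zeta)|\geq 1$ and $K_u(\zeta)\geq K_u(z_0)\gtrsim M_u(r)$, cf.\ \eqref{slow}.

	Let $\nu$ be a solution for $u$, and let $v$ be the moment sequence of $R\nu$. On the real line
	$1\leq R(x)\leq(1+r^2)^k(1+x^2)^k$. Hence $v$ is indeterminate, and Lemma~\ref{shift} applied with the polynomial $(x+i)^k$ gives
	\begin{equation}\label{Kv}
		K_v(\zeta)\gtrsim r^{-4k}M_u(r)\quad\text{whenever }R(\zeta)=0.
	\end{equation}
	Let $\tilde\nu$ be a solution for $v$ as in (F3), and let $u'$ be the moment sequence of $R^{-1}\tilde\nu$. The measure
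	$x^{2k-2}R^{-1}\tilde\nu$ is dominated by a multiple of $(1+x^2)^{-1}\tilde\nu$, so $S^{2k-2}u'$ is determinate.

	The signed measure $\Delta:=\tilde\nu-R\nu$ annihilates all polynomials. Expanding $x^n/R(x)$ into partial fractions we find
	\[
		u'_n-u_n=\int\frac{x^n}{R(x)}\,d\Delta(x)=\sum_{R(\zeta)=0}\frac{\zeta^n}{R'(\zeta)}\int\frac{d\Delta(x)}{x-\zeta}.
	\]
	If $p(\zeta)=1$, then $(1-p(x)^2)/(x-\zeta)$ is a polynomial, and so
	\[
		\Big|\int\frac{d\Delta(x)}{x-\zeta}\Big|=\Big|\int\frac{p(x)^2}{x-\zeta}\,d\Delta(x)\Big|\leq 2\|p\|_v^2.
	\]
	The infimum of the right side over all such $p$ is $2/K_v(\zeta)$. Now use \eqref{Kv}.
\end{proof}

\noindent
To pass to the limit in an iteration we use the following observation.

\begin{lemma}\label{limit}
	Let $u^0,u^1,\ldots$ be moment sequences which converge termwise to $t$. Assume that for every $j\in\bb N$ there is a
	polynomial $p_j$ with $p_j(i)=1$ such that
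	\begin{equation}\label{witness}
		\|x^jp_j\|_{u^l}<1/j
	\end{equation}
	for all large $l$. Then $t$ is completely determinate.
\end{lemma}
\begin{proof}
	For $j>k$ the polynomial $q:=x^{j-k}p_j$ satisfies $|q(i)|=1$ and $\|q\|_{S^{2k}t}\leq 1/j$. Hence $K_{S^{2k}t}(i)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}; the completely determinate sequence in $(ii)$]
	The hypothesis implies that $T_\eps$ is finite everywhere, and hence that $r^n={\rm o}(\eps_n)$ for every $r$.
	Starting from $u^0:=s$, we construct indeterminate sequences $u^l$, numbers $r_l$, and polynomials $p_l$ with $p_l(i)=1$, such that
	\eqref{witness} holds for $j\leq l$ and
	\[
		|u^l_n-u^{l-1}_n|\leq 2^{-l}\eps_n\ \text{ for all $n$},\qquad u^l_n-u^{l-1}_n={\rm O}(r_l^n).
	\]
	Assume that $u:=u^{l-1}$ has been constructed. Since $\sum r^n/\tau_n<\infty$ for every $r$, item $(i)$ gives $M_u\asymp M_s$.
	Choose $\theta\in(0,2^{-l}]$ so small that the finitely many strict inequalities \eqref{witness} with $j<l$ survive every change of
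	the terms $u_n$ by at most $\theta\eps_n$. Apply Lemma~\ref{step} with $k:=l+1$. By hypothesis we can choose $r=r_l$ with
	$Cr^{4k}T_\eps(r)\leq\theta M_u(r)$. Since $r^n\leq T_\eps(r)\eps_n$, we obtain $|u'_n-u_n|\leq\theta\eps_n$ for all $n$.

	The sequence $S^{2l}u'$ is determinate, so there is $p_l$ with $p_l(i)=1$ and $\|x^lp_l\|_{u'}<1/l$. For small $\eta>0$ the
	sequence $u^l:=(1-\eta)u'+\eta u$ satisfies the same inequality. It is indeterminate because $u$ is. This completes the induction.

	The sequences $u^l$ converge termwise, and their limit $t$ is completely determinate by Lemma~\ref{limit}. In
	\[
		\frac{|t_n-s_n|}{\eps_n}\leq\sum_{l=1}^\infty\frac{|u^l_n-u^{l-1}_n|}{\eps_n}
	\]
	the $l$-th summand is at most $2^{-l}$ and tends to $0$ as $n\to\infty$. This gives \eqref{box}.
\end{proof}

\noindent
Sequences of prescribed order are obtained by adding a smooth weight to a completely determinate measure.

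\begin{lemma}\label{weight}
	Let $0<\beta_1\leq\beta_2\leq\ldots$ with $\sum 1/\beta_k<\infty$, and set $W(x):=\prod_k(1+x^2/\beta_k^2)$. The moment sequence
	$\sigma$ of the even weight $[(1+x^2)W(x)]^{-1}$ is indeterminate, and
	\[
		\rho(\sigma)\leq\limsup_{n\to\infty}\frac{\ln n}{\ln\beta_n},\qquad\sigma_{2n}={\rm o}(\beta_n^{2n}).
	\]
\end{lemma}
\begin{proof}
	We have $(x/\beta_n)^{2n}\leq W(x)$, and $(x/\beta_n)^{2n}\to 0$ pointwise. So the moments are finite, and the last assertion follows by
	dominated convergence. Set $F(z):=(z+i)\prod_k(1-iz/\beta_k)$. For every polynomial $p$ the function $p/F$ belongs to the Hardy space $H^2$
	of the upper half-plane, with norm $\|p\|_\sigma$. Hence $K_\sigma(z)\leq K_\sigma(z+i)\leq|F(z+i)|^2/(4\pi)$ for $\IM z\geq 0$.
	The order of $F$ is the convergence exponent of $(\beta_k)$, which is the stated limit superior.
\end{proof}

\noindent
For $\gamma\in(0,1]$ let $\sigma^\gamma$ be the sequence obtained from $\beta_k:=k^{1/\gamma}\ln^2(k+1)$. Then $\sigma=\sigma^\gamma$ has the properties
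\begin{equation}\label{model}
	\sigma\text{ is indeterminate},\qquad\rho(\sigma)\leq\gamma,\qquad|\sigma_n|\leq n^{(1+{\rm o}(1))n/\gamma}.
\end{equation}

\begin{lemma}\label{add}
	Let $\gamma\in(0,1]$, and let $\sigma$ satisfy \eqref{model}. If $u$ is indeterminate with $\rho(u)<\gamma$, then $\sum|\sigma_n|/\tau_n(u)<\infty$.
	If $t$ is completely determinate and $c>0$, then $t+c\sigma$ is indeterminate of order $\gamma$.
\end{lemma}
\begin{proof}
	Let $\rho(u)<\gamma'<\gamma$. Taking $r=n^{1/\gamma'}$ in Definition~\ref{tol} gives $\tau_n(u)\gtrsim n^{n/\gamma'}e^{-n}$, and the first
	assertion follows. The sequence $u:=t+c\sigma$ is indeterminate with $\rho(u)\leq\rho(\sigma)\leq\gamma$. If $\rho(u)$ were less than $\gamma$,
	Theorem~\ref{A}\,$(i)$ applied to $u$ would show that $t$ is eventually indeterminate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}; prescribing the order in $(ii)$]
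	For $\gamma=\rho(s)$ take $t=s$. For $\gamma>\rho(s)$ choose $c>0$ with $c\sum\sigma^\gamma_n/\tau_n\leq\frac 12$. By \eqref{cauchy},
	$s':=s-c\sigma^\gamma$ is a moment sequence with $\|\cdot\|_{s'}\asymp\|\cdot\|_s$. So $s'$ satisfies the hypothesis of $(ii)$, and there is
	a completely determinate $t'$ such that \eqref{box} holds for $t'$ and $s'$. The sequence $t:=t'+c\sigma^\gamma$ is indeterminate of order
	$\gamma$, and $t-s=t'-s'$.
\end{proof}

\subsection{The exact distance for Stieltjes sequences}

We call a real sequence $u$ \emph{eventually Stieltjes} if $S^ku$ is a Stieltjes sequence for some, and hence for all large, $k$.

\begin{definition}\label{dist}
	For a Stieltjes sequence $s$ and a sequence $\eps$ of positive numbers set
	\[
		d(s,\eps):=\sup\big\{|c|:c\in\bb R,\ \big(s_n+c(-1)^n\eps_n\big)_{n=0}^\infty\text{ is eventually Stieltjes}\big\}\in[0,\infty].
	\]
\end{definition}

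\noindent
This definition involves only solvability, i.e., positivity of Hankel matrices.

\begin{theorem}\label{B}
	Let $s$ be a Stieltjes sequence and $\eps_n>0$. Then
	\[
		d(s,\eps)=\min\Big\{\limsup_{n\to\infty}\frac{|t_n-s_n|}{\eps_n}:\ t\text{ completely determinate and Stieltjes}\Big\}.
	\]
	If $t$ is a Stieltjes sequence with $\limsup|t_n-s_n|/\eps_n<d(s,\eps)$, then $s$ and $t$ are eventually indeterminate and $\rho(t)=\rho(s)$.
\end{theorem}

\noindent
The proof is given in \S2.4. As a first application we turn Krein's criterion for indeterminacy, which is a condition on a density,
into a condition on moments. It needs no information about the measures which represent $t$.

\begin{corollary}\label{Krein}
	Let $s$ be the moment sequence of a weight $w$ on $(0,\infty)$ with $\int_0^\infty\frac{|\ln w(x)|}{\sqrt x(1+x)}\,dx<\infty$, and set
	\[
		\eps_n:=\int_0^\infty y^n\exp\Big(\frac 1\pi\int_0^\infty\sqrt{\frac yx}\,\frac{\ln w(x)}{x+y}\,dx\Big)\,dy.
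	\]
	Then every Stieltjes sequence $t$ with $\limsup|t_n-s_n|/\eps_n<1$ is eventually indeterminate, and $\rho(t)=\rho(s)$.
\end{corollary}
\begin{proof}[Deduction of Corollary~\ref{Krein} from Theorem~\ref{B}]
	As in the proof of Krein's criterion, let $G$ be the outer function in the upper half-plane with $|G(x)|=w(x^2)$ which is
	positive on the imaginary axis. The exponential above equals $G(i\sqrt y)$. The function $f(z):=z^{2n+1}G(z)$ is outer with
	integrable boundary values, so it lies in $H^1$. For functions in $H^1$ we have $\int_0^\infty f(x)\,dx=i\int_0^\infty f(iy)\,dy$, where the
	second integral converges by the Fej\'er--Riesz inequality. Hence $\eps_n$ is finite and
	$\int_0^\infty x^nG(\sqrt x)\,dx=-(-1)^n\eps_n$. The nonnegative weight $w(x)+\RE G(\sqrt x)$ shows that $d(s,\eps)\geq 1$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}

We begin with some remarks on shifts and symmetrisation.

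\begin{lemma}\label{odd}
	\begin{enumerate}[$(i)$]
	\item If $\sigma$ is indeterminate and $\sigma_n=0$ for odd $n$, then $\tilde\sigma:=(\sigma_{2n})_{n=0}^\infty$ is an indeterminate
		Stieltjes sequence and $\rho(\tilde\sigma)\leq\frac 12\rho(\sigma)$.
	\item If $v$ is S-indeterminate, then so is $Sv$, and $\rho(Sv)=\rho(v)\leq\frac 12$.
	\item If $s$ is a Stieltjes sequence and $S^ks$ is indeterminate for some $k\geq 1$, then $s$ is eventually indeterminate and
		$\rho(s)=\rho(S^ks)\leq\frac 12$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Item $(i)$ follows from $K_{\tilde\sigma}(z^2)\leq K_\sigma(z)$. Two different measures on $[0,\infty)$ with equal mass remain different
	after multiplication by $x$, and after symmetrisation. So in $(ii)$ the sequence $Sv$ is S-indeterminate, and $\rho(v)\leq\frac 12$ by $(i)$.
	Since $x\leq 1+x^2$, Lemma~\ref{shift} gives $\rho(v)\leq\rho(Sv)\leq\rho(S^2v)=\rho(v)$. Item $(iii)$ follows from $(ii)$ and (F4).
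\end{proof}

\noindent
Call a real polynomial $p$ \emph{alternating} if $(-1)^n[p]_n\geq 0$ for all $n$. Sums and products of alternating polynomials are
alternating, and $a-x$ is alternating for $a\geq 0$. The next lemma is a version of Markov's principle.

\begin{lemma}\label{markov}
	Let $v$ be a Stieltjes sequence and $e_n>0$. If $(v_n-(-1)^ne_n)_{n=0}^\infty$ is a moment sequence, then
	\begin{equation}\label{dom}
		\sum_{n=0}^\infty e_n\big|[pp^\#]_n\big|\leq\|p\|_v^2,\quad p\in\bb C[x].
	\end{equation}
	Moreover, $K_v(z)\leq T_e(|z|)$, and in particular $K_v(0)\leq 1/e_0$.
\end{lemma}
\begin{proof}
	For alternating $p$ the left side of \eqref{dom} equals $\sum(-1)^ne_n[p^2]_n$, so \eqref{dom} holds by hypothesis. In particular,
	no product of factors $a-x$ with $a\geq 0$ has norm zero, and $v$ has infinite support. The zeros of its orthonormal polynomials $P_j$
	are positive, so $(-1)^jP_j$ is alternating. For $p=\sum a_jP_j$ set $p_+:=\sum|a_j|(-1)^jP_j$. This polynomial is alternating,
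	$\|p_+\|_v=\|p\|_v$, and $|[p]_n|\leq|[p_+]_n|$. Therefore $|[pp^\#]_n|\leq|[p_+^2]_n|$, and \eqref{dom} follows. Finally,
	$|p(z)|^2\leq\sum|[p_+^2]_n||z|^n\leq T_e(|z|)\|p\|_v^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}; the lower bound]
	Let $t$ be a Stieltjes sequence with $\limsup|t_n-s_n|/\eps_n<b<|c|$, where $c$ is as in Definition~\ref{dist}. Choose a large $k\geq 1$
	with $(-1)^kc<0$. Then Lemma~\ref{markov} applies to $v:=S^ks$ and $e:=|c|S^k\eps$, and $|t_n-s_n|\leq b\eps_n$ for $n\geq k$. We obtain
	\[
		\big|\,\|p\|_{S^kt}^2-\|p\|_v^2\big|\leq\frac b{|c|}\|p\|_v^2,\quad p\in\bb C[x].
	\]
	Further, $K_v(0)<\infty$, although $v$ has a solution without mass at $0$. By (F1), $v$ is indeterminate. Thus $S^kt$ is indeterminate and has
	the same order as $v$. By Lemma~\ref{odd} the last assertion of the theorem follows. In particular, every completely determinate
	Stieltjes sequence $t$ satisfies $\limsup|t_n-s_n|/\eps_n\geq d(s,\eps)$.
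\end{proof}

\noindent
It remains to find $t$ for which equality holds. Nothing is to be proved if $d:=d(s,\eps)=\infty$, and if $s$ is completely determinate we take $t=s$.
So from now on $d<\infty$ and $s$ is eventually indeterminate.

Let $\mathcal U$ be the set of all Stieltjes sequences which differ from $s$ in finitely many terms. For $u\in\mathcal U$ let $k(u)$ be the least
$k\geq 0$ such that $S^ku$ is S-indeterminate; it exists by (F4). We increase $k(u)$ by pushing a distant block of moments in the
alternating direction until solvability is about to fail. The difficulty is to keep the first $k(u)$ moments under control. This is possible
because an alternating perturbation cannot move the support towards the origin.

\begin{lemma}\label{push}
	Let $u\in\mathcal U$, $c>d$, $\theta\in(0,c]$ and $N\in\bb N$. Then there is $u'\in\mathcal U$ with $k(u')>k(u)$ and
	\[
		|u'_n-u_n|\leq
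		\begin{cases}
			\theta\eps_n, & n<N,\\
			c\eps_n, & n\geq N.
		\end{cases}
	\]
\end{lemma}
\begin{proof}
	Set $k:=k(u)$ and $v:=S^ku$. Let $\nu_F$ be the Friedrichs solution for $v$, and $\xi:=\min\supp\nu_F>0$.

	\medskip\noindent\textit{Step 1: reaching the boundary.}
	Let $m\geq N$. If $c(-1)^n\eps_{n+k}$ is subtracted from $v_n$ for all $n\geq m$, the result is not a Stieltjes sequence, because $c>d$.
	Since the set of Stieltjes sequences is closed, there is $m'\geq m$ such that $v-ch$ is not a Stieltjes sequence, where
	\[
		h_n:=(-1)^n\eps_{n+k}\ \text{ for }m\leq n\leq m',\qquad h_n:=0\ \text{ otherwise}.
	\]
	Let $a\in[0,c)$ be the largest number for which $w:=v-ah$ is a Stieltjes sequence. Then $w$ is S-determinate. Otherwise $w$ and $Sw$
	would both be indeterminate, and \eqref{cauchy} would allow us to increase $a$. Let $\nu_m$ be the solution for $w$ on $[0,\infty)$.
	Its support is unbounded, since $w_n=v_n$ for large $n$.

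	\medskip\noindent\textit{Step 2: $\supp\nu_m\subseteq[\xi,\infty)$.}
	Let $x_0,\ldots,x_j$ be the zeros, in any order, of an orthogonal polynomial for $w$. They are positive. Set $p(x):=\prod_{l=1}^j(x_l-x)$.
	Then $(\xi-x)p^2$ is alternating, and $\LL_w((x-x_0)p^2)=0$ by orthogonality. Hence
	\[
		(x_0-\xi)\|p\|_w^2=\LL_w\big((x-\xi)p^2\big)=\int(x-\xi)p^2\,d\nu_F+a\LL_h\big((\xi-x)p^2\big)\geq 0.
	\]
	So all Gauss quadrature measures for $w$ are supported in $[\xi,\infty)$. A weak limit point of these measures is a solution for $w$,
	and therefore equals $\nu_m$.

	\medskip\noindent\textit{Step 3: the initial terms.}
	If $k=0$, take $u':=w$. Assume that $k\geq 1$, and let $\mu$ be a solution for $u$ on $[0,\infty)$. Then $x^k\mu$ is a solution for $v$, and
	(F5) gives $b:=u_{k-1}-\int x^{-1}d\nu_F\geq 0$. Both $x^{-1}\nu_F+b\delta_0$ and $x^{k-1}\mu$ are solutions for the S-determinate sequence
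	$S^{k-1}u$. So they coincide, and
	\[
		\mu=\mu(\{0\})\delta_0+x^{-k}\nu_F.
	\]
	Let $u'$ be the moment sequence of $\mu(\{0\})\delta_0+x^{-k}\nu_m$. Then $S^ku'=w$. Hence $u'\in\mathcal U$ and $k(u')>k$, and the required
	estimates hold for $n\geq k$.

	Now let $m\to\infty$. The first $m$ moments of $\nu_m$ are those of $\nu_F$. So the measures $\nu_m$ are tight, and each weak limit point is a
	solution for $v$ on $[\xi,\infty)$. By (F5), $\nu_m\to\nu_F$ weakly. For $n<k$ the function $x^{n-k}$ is bounded and continuous on $[\xi,\infty)$,
	whence $u'_n\to u_n$. It remains to fix a sufficiently large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}; the minimum is attained]
	Set $u^0:=s$, and obtain $u^l$ from $u^{l-1}$ by Lemma~\ref{push} with $c:=d+1/l$, some $\theta_l\leq 2^{-l}$, and some $N_l$ which exceeds all
	indices of terms changed in earlier steps. Then $k(u^l)\geq l$.

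	For $j\geq 1$ and $l=2j+1$ the sequence $S^{2j}u^l$ is S-determinate, and so it is determinate by (F4). At this stage choose $p_j$ with $p_j(i)=1$
	and \eqref{witness}. This inequality is strict and involves only finitely many moments. We preserve it in every later step by taking $N_l$
	large and $\theta_l$ small.

	The sequences $u^l$ converge termwise to a Stieltjes sequence $t$, which is completely determinate by Lemma~\ref{limit}. If the $n$-th term is
	changed for the first time in step $l$, then $|t_n-s_n|\leq(d+1/l+2^{-l})\eps_n$. Each step changes only finitely many terms, and therefore
	$\limsup|t_n-s_n|/\eps_n\leq d$.
\end{proof}

\section{Sequences with prescribed asymptotics and the Liv\v{s}ic estimate}

We first compute the distance for the classical indeterminate sequences $\Gamma(\alpha n+1)$, $\alpha>2$. To prescribe the order of a Stieltjes
sequence we use $\tilde\sigma^\gamma:=(\sigma^{2\gamma}_{2n})_{n=0}^\infty$ for $\gamma\in(0,\frac 12]$. By Lemma~\ref{odd} this is a Stieltjes
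sequence which satisfies \eqref{model}.

\begin{theorem}\label{Gamma}
	Let $\alpha>2$ and $\kappa:=\cos\frac\pi\alpha$. For a Stieltjes sequence $t$ set
	\[
		D(t):=\limsup_{n\to\infty}\frac 1{\kappa^{\alpha n+1}}\Big|\frac{t_n}{\Gamma(\alpha n+1)}-1\Big|.
	\]
	If $D(t)<2$, then $t$ is eventually indeterminate and $\rho(t)=\frac 1\alpha$. Among the sequences with $D(t)=2$ there are a completely
	determinate one, and an indeterminate one of each order in $(\frac 1\alpha,\frac 12]$.
\end{theorem}

\noindent
Set $s_n:=\Gamma(\alpha n+1)$ and $\eps_n:=\kappa^{\alpha n+1}s_n$. It is enough to show that $\rho(s)=\frac 1\alpha$ and $d(s,\eps)=2$. Indeed,
Theorem~\ref{B} then yields the first assertion and a completely determinate $t$ with $D(t)=2$. For $\gamma\in(\frac 1\alpha,\frac 12]$ we have
$\tilde\sigma^\gamma_n={\rm o}(\eps_n)$, and $t+\tilde\sigma^\gamma$ has order $\gamma$ by Lemma~\ref{add}.

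\begin{proof}[Proof of Theorem~\ref{Gamma}; $\rho(s)=\frac 1\alpha$ and $d(s,\eps)\geq 2$]
	We use the oscillating weights of Stieltjes' classical example. Set $\omega:=\tan\frac\pi\alpha$ and $\psi(y):=\omega y+\pi-\frac\pi\alpha$. We have
	$\int_0^\infty y^{\alpha n}e^{-y}e^{ij\omega y}\,dy=s_n(1-ij\omega)^{-\alpha n-1}$ and $1-i\omega=\kappa^{-1}e^{-i\pi/\alpha}$. Hence
	\[
		\int_0^\infty y^{\alpha n}e^{-y}\cos\big(j\psi(y)\big)\,dy=
		\begin{cases}
			-(-1)^n\eps_n, & j=1,\\
			{\rm o}(\eps_n), & j\geq 2.
		\end{cases}
	\]
	The weights $e^{-y}(1\pm\cos\psi)$ and the substitution $x=y^\alpha$ show that both sequences $(s_n\mp(-1)^n\eps_n)$ are Stieltjes.
	So Lemma~\ref{markov} applies to $v=S^ks$ and $e=S^k\eps$ for every $k$. It gives $M_s\leq T_\eps$, and together with \eqref{Liv} we obtain
	$\rho(s)=\frac 1\alpha$. By \eqref{dom} it also shows that $s+g$ is eventually Stieltjes for every real sequence $g$ with $g_n={\rm o}(\eps_n)$.

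	Let $J\geq 2$. The Fej\'er kernel $1+2\sum_{j=1}^J(1-\frac jJ)\cos j\psi$ is nonnegative. Multiplying $e^{-y}$ by it produces a Stieltjes sequence
	\[
		s_n-2\big(1-{\textstyle\frac 1J}\big)(-1)^n\eps_n+g_n\quad\text{with}\quad g_n={\rm o}(\eps_n).
	\]
	Add the eventually Stieltjes sequence $\frac 1J(s-Jg)$ and divide by $1+\frac 1J$. This gives $d(s,\eps)\geq 2\frac{J-1}{J+1}$, and we let $J\to\infty$.
\end{proof}

\noindent
For the reverse inequality we need the Mittag-Leffler function $E(z):=\sum_{n=0}^\infty z^n/\Gamma(\alpha n+b+1)$, where $b\geq 1$. Uniformly for
$|\arg z|\leq\pi$ and $|z|\to\infty$,
\[
	E(z)=\frac 1\alpha\sum_j\zeta_j^{-b}e^{\zeta_j}+{\rm O}\big(|z|^{-1}\big),\qquad\zeta_j:=|z|^{1/\alpha}e^{i(\arg z+2\pi j)/\alpha},
\]
where the sum runs over the integers $j$ with $|\arg z+2\pi j|\leq\frac 34\pi\alpha$, cf.\ \cite[Ch.~4]{GKMR}. On the positive axis one summand
dominates, and on the negative axis two summands do. Thus, with the principal branch of the root and for $y\to+\infty$,
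\begin{equation}\label{ML}
\begin{gathered}
	|E(z)|\lesssim\exp\big(\RE z^{1/\alpha}\big),\qquad E(y)=\frac{1+{\rm o}(1)}\alpha\,y^{-b/\alpha}\exp\big(y^{1/\alpha}\big),\\
	|E(-\kappa^{-\alpha}y)|\leq\big(2\kappa^b+{\rm o}(1)\big)E(y).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Gamma}; $d(s,\eps)\leq 2$]
	Let $c$ be as in Definition~\ref{dist}. For some $k$ there is a positive measure $\mu$ on $[0,\infty)$ with
	\[
		\int x^n\,d\mu=\Gamma(\alpha n+b)\big(1+a(-1)^n\kappa^{\alpha n+b}\big),\quad\text{where }b:=\alpha k+1,\ a:=(-1)^kc.
	\]
	For $|z|<1$ termwise integration gives
	\begin{equation}\label{borel}
		G(z):=\int E(zx)\,d\mu(x)=\Phi(z)+a\kappa^b\Phi(-\kappa^\alpha z),
	\end{equation}
	where
	\[
		\Phi(z):=\sum_{n=0}^\infty\frac{z^n}{\alpha n+b}=\int_0^1\frac{y^{b-1}}{1-zy^\alpha}\,dy.
	\]
	In particular, by \eqref{ML}, $\exp(\vartheta x^{1/\alpha})$ is $\mu$-integrable for every $\vartheta<1$. So the integral defining $G$ is analytic in the
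	open set $\{\RE z^{1/\alpha}<1\}$, which contains the interval $(-\kappa^{-\alpha},1)$. Since $\Phi$ is analytic off $[1,\infty)$, the identity
	\eqref{borel} holds on this interval.

	Fix $\eta>0$ and let $\vartheta\nearrow 1$. Positivity of $\mu$ and \eqref{ML} yield
	\[
		|G(-\kappa^{-\alpha}\vartheta)|\leq(2\kappa^b+\eta)G(\vartheta)+{\rm O}(1).
	\]
	By \eqref{borel} this means $|a|\kappa^b\Phi(\vartheta)\leq(2\kappa^b+\eta)\Phi(\vartheta)+{\rm O}(1)$. Since $\Phi(\vartheta)\to\infty$ and $\eta$ was
	arbitrary, $|c|=|a|\leq 2$.
\end{proof}

\noindent
We turn to arbitrary sequences which are known only up to asymptotic equality. Odd moments may vanish, so we compare them with their
neighbours. For a moment sequence with positive even terms set $\hat s_{2n}:=s_{2n}$ and $\hat s_{2n+1}:=\sqrt{s_{2n}s_{2n+2}}$, and write
\[
	t\sim s\quad:\Longleftrightarrow\quad t_n-s_n={\rm o}(\hat s_n).
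\]
This is an equivalence relation, and it preserves the Liv\v{s}ic bound $\lambda$. If Carleman's series $\sum s_{2n}^{-1/(2n)}$ diverges, every $t\sim s$ is
determinate. The next theorem covers all remaining cases.

\begin{theorem}\label{D}
	Let $s$ be a moment sequence with $\sum_{n\geq 1}s_{2n}^{-1/(2n)}<\infty$, and set
	\[
		\mathcal R(s):=\{\rho(t):t\text{ indeterminate},\ t\sim s\}.
	\]
	If some moment sequence $t\sim s$ is completely determinate, then $\mathcal R(s)=[\lambda(s),1]$. Otherwise $\mathcal R(s)=\{0\}$.
	The first case occurs whenever $\lambda(s)>0$.
\end{theorem}
\begin{proof}
	By \eqref{Liv} we have $\mathcal R(s)\subseteq[\lambda(s),1]$. The numbers $\beta_n:=(s_{2n}/s_0)^{1/(2n)}$ are nondecreasing by H\"older's inequality.
	Lemma~\ref{weight} provides an indeterminate $\sigma$ with $\rho(\sigma)\leq\lambda(s)$ and $s+\sigma\sim s$. Hence $\lambda(s)\in\mathcal R(s)$.
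	In particular, the last assertion will follow from the others.

	Assume that $t\sim s$ is completely determinate, and let $\gamma\in(\lambda(s),1]$. Then $\sigma^\gamma_{2n}={\rm o}(s_{2n})$ by \eqref{model} and the
	definition of $\lambda(s)$. So $t+\sigma^\gamma\sim s$, and $\gamma\in\mathcal R(s)$ by Lemma~\ref{add}.

	Now assume that no $t\sim s$ is completely determinate, and let $u\sim s$ be indeterminate. After scaling we may assume that $u_0=1$. Set
	$T(r):=T_{\hat u}(r)=\sup_nr^{2n}/u_{2n}$. Testing with monomials gives $K_u(z)\geq T(|z|)\geq 1$. The hypothesis of Theorem~\ref{A}\,$(ii)$ must fail for $u$ and
	$\eps=\hat u$, and so
	\begin{equation}\label{tight}
		\ln M_u(r)\leq\ln T(r)+{\rm O}(\ln r).
	\end{equation}
	Let $Q_n$ be the polynomials of the second kind for $u$, and consider the entries
	\[
		B(z)=-1+z\sum_nQ_n(0)P_n(z),\qquad D(z)=z\sum_nP_n(0)P_n(z)
	\]
	of the Nevanlinna matrix. By the Christoffel--Darboux formula and the Cauchy--Schwarz inequality, one of the functions $F=D\pm iB$ satisfies
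	\[
		4\IM z\cdot K_u(z)\leq|F(z)|^2\lesssim(1+|z|)^2K_u(z),\quad\IM z>0.
	\]
	Hence $\ln|F(z+i)|^2$ is positive and harmonic in the closed upper half-plane, and is at least $\ln T(|x|)$ at $x\in\bb R$. It therefore dominates the
	Poisson integral of $\ln T(|x|)$. Evaluating at $ir$ and using \eqref{slow} and \eqref{tight} we get
	\[
		\frac 2\pi\int_0^\infty\frac{r\ln T(x)}{x^2+r^2}\,dx\leq\ln T(r)+{\rm O}(\ln r).
	\]
	In terms of the nondecreasing convex function $\varphi(v):=\ln T(e^v)$ this reads as
	\[
		\int_0^\infty\frac{\varphi(v+y)+\varphi(v-y)-2\varphi(v)}{\cosh y}\,dy={\rm O}(v),\quad v\to\infty.
	\]
	The numerator is nonnegative and nondecreasing in $y$. So $\varphi(v+1)+\varphi(v-1)-2\varphi(v)={\rm O}(v)$, and summing twice gives
	$\varphi(v)={\rm O}(v^3)$. By \eqref{tight}, $\ln M_u(r)={\rm O}(\ln^3r)$, and $\rho(u)=0$.
\end{proof}

\noindent
For Stieltjes sequences we can say exactly which case occurs. This determines the range in which Carleman's theorem has a converse in terms of the
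asymptotics of the moments.

\begin{theorem}\label{E}
	Let $s$ be a Stieltjes sequence with $\sum_{n\geq 1}s_n^{-1/(2n)}<\infty$, and let $\mathcal A$ be the set of all Stieltjes sequences $t$ with $t_n/s_n\to 1$.
	\begin{enumerate}[$(i)$]
	\item Assume that for some $k\geq 0$ and $a>0$, in the sense of quadratic forms on finite sequences,
		\begin{equation}\label{riesz}
			\Big(\frac{s_{k+i+j}}{\sqrt{s_{k+2i}\,s_{k+2j}}}\Big)_{i,j=0}^\infty\geq aI.
		\end{equation}
		Then every $t\in\mathcal A$ is eventually indeterminate of order $0$.
	\item Otherwise $\mathcal A$ contains a completely determinate sequence, and the set of orders of its indeterminate members is $[\lambda(s),\frac 12]$.
	\end{enumerate}
\end{theorem}
\begin{proof}
	\textit{Item $(i)$:} We may assume that $a<1$. Set $v:=S^ks$. The second differences of $\ln v_n$ are nonnegative. At odd $n$ they are at least
	$-2\ln(1-a)$, as the $2\times 2$ principal submatrices in \eqref{riesz} show. It follows that $\ln v_n\gtrsim n^2$ for large $n$, and that
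	\[
		v_{i+j}\leq(1-a)^{|i-j|}\sqrt{v_{2i}v_{2j}}.
	\]
	By \eqref{riesz}, $M_v(r)\leq a^{-1}\sum_jr^{2j}/v_{2j}$. So $v$ is indeterminate of order $0$. Schur's test gives
	\[
		\sum_nv_n\big|[pp^\#]_n\big|\leq\frac 2a\sum_jv_{2j}\big|[p]_j\big|^2\leq\frac 2{a^2}\|p\|_v^2.
	\]
	Let $t\in\mathcal A$, and apply this to the polynomials divisible by $x^l$. For large $l$ we see that $S^{k+2l}t$ and $S^{k+2l}s$ induce equivalent norms.
	Now use Lemma~\ref{odd}.

	\textit{Item $(ii)$:} Assume towards a contradiction that $d(s,s)>0$. Then Lemma~\ref{markov} applies to $v=S^ks$ and $e=av$ for some $k$ and some $a>0$.
	For real $p$ and $x\geq 0$, Parseval's identity gives
	\[
		\sum_j[p]_j^2x^{2j}\leq\max_{|z|=x}|p(z)|^2\leq\sum_n\big|[p^2]_n\big|x^n.
	\]
	Integrating against a solution for $v$ on $[0,\infty)$ and using \eqref{dom}, we get $a\sum_jv_{2j}[p]_j^2\leq\|p\|_v^2$. This is \eqref{riesz}.
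	Hence $d(s,s)=0$, and by Theorem~\ref{B} there is a completely determinate $t\in\mathcal A$.

	The numbers $\beta_n:=(s_n/s_0)^{1/(2n)}$ are nondecreasing, so $\limsup\ln n/\ln\beta_n=2\lambda(s)$. For $\gamma\in(\lambda(s),\frac 12]$ the sequence
	$t+\tilde\sigma^\gamma$ therefore lies in $\mathcal A$, and it has order $\gamma$. If $\sigma$ is obtained from these $\beta_n$ by Lemma~\ref{weight}, then
	$(s_n+\sigma_{2n})_{n=0}^\infty$ lies in $\mathcal A$ and is indeterminate of order at most $\lambda(s)$. By \eqref{Liv} and Lemma~\ref{odd}, no order outside
	$[\lambda(s),\frac 12]$ occurs.
\end{proof}

\noindent
Case $(ii)$ takes place whenever $s_{n-1}s_{n+1}/s_n^2\to 1$. Case $(i)$ takes place for the log-normal moments $s_n=q^{n^2}$, $q>1$. There the matrix in
\eqref{riesz} is the Toeplitz matrix $(q^{-(i-j)^2})$, whose symbol is a strictly positive theta function.

\begin{remark}\label{question}
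	Let $b_{n,n}$ be the leading coefficient of $P_n$. The number $\limsup n\ln n/\ln b_{n,n}^{-1}$ lies between $\lambda(s)$ and $\rho(s)$, and it is asked
	at the end of \cite{PRW} whether it can exceed $\lambda(s)$. An elementary example shows that it can.

	Set $l_{2^j}:=e^{-j^2}$ for $j\in\bb N$, and $l_n:=(n+1)^{-2}$ for all other $n\geq 0$. Let $s$ be the moment sequence with $s_0=1$ whose Jacobi matrix has
	zero diagonal and off-diagonal entries $a_n:=(l_nl_{n+1})^{-1/2}\geq 1$. All solutions of the recurrence at $z=0$ are ${\rm O}(\sqrt{l_n})$, so $s$ is
	indeterminate. We have $\ln b_{n,n}^{-1}=\sum_{k<n}\ln a_k=(2+{\rm o}(1))n\ln n$, so the number in question equals $\frac 12$. On the other hand, $s_{2n}$ is the sum
	of the weights of all closed paths of length $2n$ starting at $0$. Let $k=2^j\in(\frac n4,\frac n2]$, and keep only the path which ascends to $k$, oscillates between
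	$k$ and $k+1$, and returns. This gives $s_{2n}\geq a_k^{2(n-k)}\geq e^{nj^2/2}$, whence $\lambda(s)=0$.
\end{remark}

\noindent
One problem remains open. For general Hamburger sequences Theorem~\ref{A} gives the order and the type exactly, but it locates the critical error only up to the
gap described in Remark~\ref{sharp}. Is there an exact formula like that of Theorem~\ref{B} for measures on the whole line?

\end{document}
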